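\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

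\begin{document}

\title[The Hilbert--Siegel problem over number fields]{Reducible fibers of polynomials over number fields: the exceptional degrees in the Hilbert--Siegel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert--Siegel problem concerns the integers $a$ of a number field for which a given polynomial $f(X)-a$ is reducible. It leads to minimally reducible pairs $(f,g)$ in which $g$ has at most two poles. K\"onig recently classified the pairs relevant over $\QQ$, where two poles must have the same order. We treat arbitrary pole orders and arbitrary monodromy over every field of characteristic $0$. For $g$ with two poles there are exactly thirteen possibilities for $(\deg f,\deg g)$. As a consequence, we determine the seventeen degrees in which a polynomial over a number field can have infinitely many reducible integral fibers that are explained neither by a root nor by a proper left-factor. The proofs use no computer calculations.
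\end{abstract}
\maketitle

\section{Introduction and main results}

Let $k$ be a number field, $\cO\subset k$ a finitely generated subring, such as the ring of integers $\cO_k$, and $f\in k[X]$ a nonconstant polynomial. The \emph{Hilbert--Siegel problem} is to describe
\[
\cR_f=\{a\in\cO \mid f(X)-a \text{ is reducible over } k\}
\]
up to a finite set. If $f=f_1\circ f_2$, we call $f_1$ a \emph{left-factor} and $f_2$ a \emph{right-factor} of $f$. The set $\cR_f$ contains $f_1(k)\cap\cO$ for each nonlinear left-factor $f_1$, and the question is what else it contains.

Call a pair $(f,g)$ of rational functions \emph{reducible} if the curve $f(X)=g(Y)$ is reducible over $k$. Call it \emph{minimally reducible} if, in addition, it ceases to be reducible when $f$ or $g$ is replaced by a left-factor of smaller degree. Siegel's theorem turns the problem into the study of minimally reducible pairs in which $f$ is a polynomial and $g$ has at most two poles.

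Indecomposable polynomials over $\QQ$ were studied by Fried \cite{F74} and by D\`ebes and Fried \cite{DF}, and compositions of nonsolvable polynomials by K\"onig and Neftin \cite{KN}. Behajaina, K\"onig and Neftin settled the case of one pole over all fields of characteristic $0$. By \cite[Theorem 6.1]{BKN}, a minimally reducible pair of polynomials which do not differ by a linear right-factor satisfies
\begin{equation}\label{eq:dls}
\deg f=\deg g\in\{4,7,11,13,15,21,31\},
\end{equation}
and all these degrees occur over $\Qb$. Building on this work, K\"onig \cite{K} completed the solution over $\QQ$. His main theorem says that if $k=\QQ$, $f$ has solvable monodromy and $g$ has two poles \emph{of the same order}, then $(\deg f,\deg g)=(8,16)$.

Over other number fields, poles of different orders must be allowed. K\"onig reports knowing solvable examples with $\deg f=4,6,8,12,24$, as well as nonsolvable ones, and expects a finite explicit list, without proposing one \cite[Section 1]{K}. We determine the list of degrees.

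\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic $0$. Let $(f,g)$ be a minimally reducible pair, where $f\in k[X]$ has degree $n$ and $g\in k(X)$ has exactly two poles in $\mathbb P^1(\kb)$. Then these poles have orders $n$ and $b$, where the \emph{type} $(n,b)$ appears in Table \ref{tab}. After a translation of $X$, the polynomial $f$ has the shape given there.

Conversely, each of the thirteen types occurs over $\Qb$, and hence over every sufficiently large number field.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{clc|clc}
\multicolumn{3}{c|}{solvable monodromy}&\multicolumn{3}{c}{nonsolvable monodromy}\\
$(n,b)$&$f$&group of $h$&$(n,b)$&$f$&group of $h$\\ \hline
$(4,2)$&$h$&$S_4$&$(5,5)$&$h$&$A_5$, $S_5$\\
$(6,2)$&$h(X^2)$&$C_3$, $S_3$&$(14,2)$&$h(X^2)$&$\GL_3(2)$\\
$(6,3)$&$P_1\circ h$&$C_3$, $S_3$&$(15,3)$&$h(X^3)$&$A_5$\\
$(8,8)$&decomposable&&$(20,4)$&$h(X^2)$&$\PGaL_2(9)$\\
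$(12,4)$&$h\circ P_1\circ P_2$&$C_3$, $S_3$&$(22,2)$&$h(X^2)$&$M_{11}$\\
$(24,3)$&$h(X^3)$&$\GL_2(3)$&$(28,4)$&$h\circ P_1\circ P_2$&$\GL_3(2)$\\
&&&$(30,2)$&$h(X^2)$&$\GL_4(2)$
\end{tabular}
\medskip
\caption{The types with two poles. Here $\deg g=n+b$, the $P_i$ are quadratic polynomials, and the groups are geometric monodromy groups.}\label{tab}
\end{table}

Thus the five solvable degrees known to K\"onig are the only ones. The case $b=n$ extends the degree statement of \cite[Theorem 1.1]{K} to all fields of characteristic $0$.

To state the arithmetic consequence, call $a\in\cR_f$ \emph{exceptional for $f$} if $f(X)-a$ has no root in $k$ and $a\notin\cR_{f_1}$ for all left-factors $f_1$ of $f$ of smaller degree. Put
\[
\mathcal D=\{4,5,6,7,8,11,12,13,14,15,20,21,22,24,28,30,31\}.
\]

\begin{corollary}\label{cor:HS}
Let $k$ be a number field, $\cO\subset k$ a finitely generated subring and $f\in k[X]$.
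\begin{itemize}
\item[a)] If $f$ has infinitely many exceptional values, then $\deg f\in\mathcal D$.
\item[b)] The set $\cR_f$ is the union of a finite set, the sets $f_1(k)\cap\cO$ for the indecomposable left-factors $f_1$ of $f$, and the sets of exceptional values of the left-factors of $f$ whose degree lies in $\mathcal D$.
\end{itemize}
Conversely, for every $n\in\mathcal D$ there are a number field $k$ and a polynomial in $k[X]$ of degree $n$ with infinitely many exceptional values in $\cO_k$.
\end{corollary}

For iterates we obtain a bound that depends neither on the polynomial nor on the field.

\begin{corollary}\label{cor:iter}
In the same situation, $\cR_{f^{\circ i}}\setminus\cR_{f^{\circ 3}}$ is finite for every $i\ge 3$.
\end{corollary}

For $\cO=\ZZ$ and $k=\QQ$ this is contained in \cite[Theorem 1.3]{K}, which also shows that $3$ cannot be replaced by $2$.

Theorem \ref{thm:main} determines degrees, pole orders and shapes. We do not parameterize all pairs of a given type, nor decide which types occur over a given number field.

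\subsubsection*{Ideas of proof}
The main case is the one where $f$ has a solvable right-factor of prime degree $q$. As in \cite{BKN} and \cite[Section 6]{K}, the corresponding block kernel gives a cyclic code $B$ over $\FF_q$ that acts freely on the generic fiber of $g$. Those papers go on to show that $B$ is, with few exceptions, nearly diagonal. For unequal poles this is false.

We work instead with the period $\ell$ of the code. It yields a right-factor $F$ of $f$, of degree $n/\ell$, on whose fibers $B$ is \emph{exactly} diagonal. We show that $\deg F\in\{q,4\}$, except for $n=8$ and four nonsolvable types. This step adapts the comparison, made in \cite{BKN}, between a normal subgroup and its action on a single block. We then bound $\ell$ by comparing the Riemann--Hurwitz formulas for an affine action and for its linear part.

The classification of finite simple groups enters the proof of Theorem \ref{thm:main} only through M\"uller's list of monodromy groups of indecomposable polynomials. It is not needed when $f$ has solvable monodromy.

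\section{Some prerequisites}

\subsection{Monodromy groups}\label{sec:mon}
Let $k$ be of characteristic $0$. We write $\Mon_k(f)$ for the Galois group of $f(X)-t$ over $k(t)$, and $\Mon(f)=\Mon_{\kb}(f)$ for the \emph{geometric} monodromy group. We write $f\sim f'$ if two polynomials differ by composition on both sides with linear polynomials over $\kb$.

The \emph{index} of a permutation is its degree minus its number of cycles. By Riemann--Hurwitz, the indices of the finite branch cycles of a rational function $g$ with two poles add up to $\deg g$. If $g=g_1\circ w$ and $g_1$ also has two poles, then $w$ is totally ramified at both poles of $g$. So $w$ is a power map in suitable coordinates over $\kb$, and is unramified elsewhere.

Let $f\in k[X]$ have degree $n$. Let $\cX$ be the set of roots of $f(X)-t$, and $\Omega$ its splitting field over $k(t)$. Put $A=\Mon_k(f)$ and $G=\Mon(f)$. An inertia generator $\sigma\in G$ at infinity is an $n$-cycle on $\cX$, and all $A$-conjugates of $\gen\sigma$ are conjugate in $G$. For $m\mid n$ put
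\[
z_m=\sigma^{n/m}.
\]
Blocks of size $m$ for $G$, called \emph{$m$-blocks}, are necessarily orbits of $z_m$. Hence $G$ and $A$ have the same blocks, and the set of block sizes is closed under $\gcd$ and $\operatorname{lcm}$. Block systems correspond to right-factors $F\in k[X]$ of $f$. The stabilizers of a block in $A$ and $G$ induce $\Mon_k(F)$ and $\Mon(F)$ on it. If a group $M$ stabilizes a set $\Delta$, we write $M^\Delta$ for the induced permutation group.

Let $p$ be an indecomposable polynomial of degree $d$. If $\Mon(p)$ is solvable, then either $d$ is prime and $p\sim X^d$ or $p\sim T_d$ (the Chebyshev polynomial), or $d=4$ and $\Mon(p)=S_4$. Otherwise, by \cite{M95}, $\Mon(p)$ is $A_d$, $S_d$ or one of
\begin{gather*}
\PGL_2(5),\ \GL_3(2),\ \PGL_2(7),\ \PGaL_2(8),\ \PGaL_2(9),\ \PSL_2(11),\\
M_{11},\ \PSL_3(3),\ \GL_4(2),\ \PGaL_3(4),\ M_{23},\ \GL_5(2),
\end{gather*}
with $d=6,7,8,9,10,11,11,13,15,21,23,31$ respectively. In these cases the socle $S$ is simple and $2$-transitive. The following standard facts can be read off from \cite{Atlas} and, for $A_d$, from \cite[Theorem 5.2A]{DM}.

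\begin{lemma}\label{lem:atlas}
Let $\Mon(p)$ be nonsolvable, with $d$ and $S$ as above.
\begin{itemize}
\item[a)] A $d$-cycle of $\Mon(p)$ generates its own centralizer in $\Aut(S)$.
\item[b)] Let $S_1<S$ be a proper subgroup of index $\mu\le 2d$. Then one of the following holds.
\begin{itemize}
\item[i)] $S_1$ lies in a subgroup of index $d$, and both have the same two orbits. These have different lengths, which determine the subgroup of index $d$ up to conjugacy.
\item[ii)] $(S,d,\mu)$ is $(A_5,5,10)$, $(A_5,6,10)$, $(\GL_3(2),8,14)$ or $(A_6,10,15)$, and the orbit lengths of $S_1$ are $2+3$, $3+3$, $4+4$ or $4+6$ respectively.
\item[iii)] $S_1$ is transitive, and $(S,d,\mu)$ is one of
\begin{gather*}
(A_5,5,6),\ (A_5,6,5),\ (A_6,6,6),\ (A_6,6,10),\ (\GL_3(2),7,8),\ (\GL_3(2),8,7),\\
(A_8,8,15),\ (A_6,10,6),\ (\PSL_2(11),11,12),\ (M_{11},11,12),\ (A_8,15,8),\ (A_8,15,28).
\end{gather*}
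\end{itemize}
\end{itemize}
\end{lemma}

\subsection{Minimal reducibility}\label{sec:min}
Let $(f,g)$ be as in Theorem \ref{thm:main}, and let $g(y)=t$. The polynomial $f(X)-t$ is reducible over $k(y)\cap\Omega$. By minimality and L\"uroth's theorem, $k(y)\subseteq\Omega$. Minimality now says that $U=\Gal(\Omega/k(y))$ is maximal among the intransitive subgroups of $A$, and is transitive on every system of blocks of size $>1$.

Fix an orbit $O\subset\cX$ of $U$. Then $U$ is the full stabilizer of $O$, so the set $\cY$ of roots of $g(Y)-t$ is identified with the set of $A$-translates of $O$. The group $G$ is transitive on $\cY$, and $\sigma$ has exactly two cycles on it.

Parts a) and c) of the next lemma are essentially \cite[Proposition 2.17]{BKN}; we include the short proofs.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{itemize}
\item[a)] There is a unique minimal system of blocks of size $>1$ on $\cX$. The set $O$ meets these \emph{minimal blocks} in nonempty proper subsets of equal size.
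\item[b)] The cycles of $\sigma$ on $\cY$ have lengths $n$ and $b$, where $b\mid n$.
\item[c)] If $F$ is a right-factor of $f$ of composite degree $\ne 4$, then $\Mon_k(F)$ has no regular cyclic normal subgroup.
\item[d)] Let $F$ be a right-factor of $f$, and let $m$ be a proper divisor of $\deg F$ which is a prime or $4$. If $\gen{z_m}$ induces a normal subgroup of $\Mon(F)$, then $f\in k[X^m]$ after a translation of $X$. In particular $z_m$ is central in $G$.
\item[e)] If $f\in k[X^m]$ with $m\in\{2,4\}$, then $g-f(0)$ is an $m$-th power in $\kb(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) If $m>1$ is a block size, then $O$ meets all $m$-blocks in the same number of points, so $|O|/n\in\frac1m\ZZ$. Two different minimal systems would have coprime block sizes, forcing $|O|=n$.

b) Let $W$ be the space of functions $\cX\to\QQ$ with sum zero on each minimal block. Pakovich and Muzychuk \cite[Section 3]{PM} determined the rational constituents of permutation groups containing a full cycle. When the minimal block system is unique, their theorem says that $W$ is an irreducible $\QQ G$-module. It contains $1_O-|O|/n\neq0$, so it is a quotient of $\QQ[\cY]$. A primitive $n$-th root of unity is an eigenvalue of $\sigma$ on $W$. Hence $\sigma$, which has order $n$, has a cycle of length $n$ on $\cY$.

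c) Otherwise every divisor of $\deg F$ is a block size, so $\deg F$ is a power of a prime $q$ by a). Passing to a right-factor, we may assume $\deg F=q^2$ with $q$ odd, or $\deg F=8$. The stabilizer in $U$ of a block of $F$ acts on it by affine maps of $\ZZ/\deg F$, and is transitive modulo $\deg F/q$. For odd $q$ it contains a map $x\mapsto ax+c$ with $a\equiv1$ and $c\not\equiv0 \pmod q$. Such a map is a $q^2$-cycle. For $\deg F=8$ it contains a lift of the map $x\mapsto x+2$ of $\ZZ/4$, and the square of any such lift is $x\mapsto x+4$. In both cases $O$ contains a minimal block, contrary to a).

d) The orbits of $z_m$ are blocks, and the corresponding right-factor $R$ has a regular cyclic normal subgroup in $\Mon(R)$. So $R\sim X^m$ or $R\sim T_m$. In the first case the unique critical point of $R$ lies in $k$, and we are done.

Otherwise $m>2$, and over $\kb$ we may write $F=P\circ T_m$ with $j=\deg P>1$. Put $u=v+1/v$ and $s=P(u)$. Conjugation on $\gen{z_m}$ gives a character of $\Mon(F)$ which is trivial on the full cycle. On the stabilizer of $u$ it is the character of $\kb(v)/\kb(u)$. So it defines a quadratic extension of $\kb(s)$ inside $\kb(v)$ with two places over infinity. This extension must be $\kb(v^j)$. Hence $P(v+1/v)=\alpha(v^j+v^{-j})+\beta$ and $F\sim T_{jm}$, contrary to c).

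e) Write $f=h(X^m)$ and let $h(u)=t$. By minimality, $h(X)-t$ is irreducible over $k(y)$, so $X^m-u$ is reducible over $k(y,u)$. If $m=4$, then $X^2-u$ is irreducible over this field, again by minimality. By Capelli's theorem, $u=\xi^2$ or $u=-4\xi^4$ respectively, with $\xi\in k(y,u)$. The norm of $u$ to $k(y)$ is a constant multiple of $t-f(0)$, and the claim follows.
\end{proof}

By a), every orbit of a nontrivial normal subgroup of $G$ on $\cX$ is a union of minimal blocks. By b), $|\cY|=n+b\le 2n$.

\section{Reducible value sets: the corollaries, assuming Theorem \ref{thm:main}}

\begin{proof}[Proof of Corollary \ref{cor:HS}]
Let $a$ be exceptional and not a branch point. Its decomposition group in $A$ is intransitive, has no fixed point, and is transitive on each system of blocks of size $>1$. A maximal intransitive subgroup $U$ containing it has the same properties. If there are infinitely many exceptional values, some $U$ arises infinitely often. By Siegel's theorem, $\Omega^U=k(y)$ and $t=g(y)$, where $g$ has at most two poles. The pair $(f,g)$ is minimally reducible, and $k(y)$ contains no root of $f(X)-t$. So a) follows from \eqref{eq:dls} and Theorem \ref{thm:main}.

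For b), let $a\in\cR_f$ and take a left-factor $f_1$ of least degree with $a\in\cR_{f_1}$. Either $a$ is exceptional for $f_1$, or $a\in f_1(k)$, in which case $f_1$ is indecomposable.

For the converse, take a pair $(f,g)$ with $\deg f=n$ from \eqref{eq:dls} or Theorem \ref{thm:main}. Choose $k$ so large that $\cO_k^\times$ is infinite and that we may assume $g\in k[X,1/X]$. Let $K$ be one of the finitely many fields with $k(y)\subsetneq K\subseteq\Omega$. Suppose that, for some $c\in k^\times$, it has infinitely many $k$-rational places with $y\in c\,\cO_k^\times$. Siegel's theorem, applied to $y+1/y$, gives $K=k(\xi)$ with $y=c_K\xi^j$ and $j>1$.

Now choose $c$ to have valuation $1$ at a prime where all these $c_K$ are units. Then for all but finitely many $y_0\in c\,\cO_k^\times$, the decomposition group at $g(y_0)$ is conjugate to $U$, so $g(y_0)$ is exceptional. These values have bounded denominators. Multiplying $f$ and $g$ by a suitable integer makes them integral.
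\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iter}]
The degree of an indecomposable left-factor of $f^{\circ i}$ is not coprime to $\deg f$, so by Section \ref{sec:mon} it is a left-factor of $f$. No element of $\mathcal D$ is divisible by the fourth power of a prime. So a left-factor of $f^{\circ i}$ with degree in $\mathcal D$ has degree dividing $(\deg f)^3$, and is a left-factor of $f^{\circ3}$. Apply Corollary \ref{cor:HS}b).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

This section proves that every pair appears in Table \ref{tab}. The converse is proved in Section \ref{sec:ex}.

\subsection{Preparatory results}
Let $q$ be a prime and $V\neq0$ a finite $\FF_q$-vector space. For $\tau\in\AGL(V)$, denote the linear part by $\bar\tau$. Write $V=V_1\oplus V_2$, where $\bar\tau$ is unipotent on $V_1$ and has no eigenvalue $1$ on $V_2$. After a change of origin, $\tau=\tau_1\times\tau_2$ with $\tau_1\in\AGL(V_1)$ of $q$-power order and $\tau_2\in\GL(V_2)$. A \emph{Singer cycle} is a linear map that permutes the nonzero vectors in one cycle; it generates its own centralizer in the linear group. The first lemma is well known, cf.\ \cite{M13}.

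\begin{lemma}\label{lem:cycles}\leavevmode
\begin{itemize}
\item[a)] If $\tau$ is a full cycle on $V$, then $|V|=q$, or $|V|=4$ and $\bar\tau$ has order $2$.
\item[b)] Let $\tau$ have exactly two cycles. If $V_2=0$, then $q=2$, $|V|\le16$, and the cycles have equal length. If $V_2\ne0$, then $\tau_2$ is a Singer cycle, and the cycles are $V_1\times\{0\}$ and its complement.
\end{itemize}
\end{lemma}

\begin{proof}
The set $V_1\times\{0\}$ is invariant, which settles the case $V_2\ne0$. If $V_2=0$ and $s=\dim V$, then $\tau$ is represented by a unipotent matrix of size $s+1$. So its order divides $q^{\lceil\log_q(s+1)\rceil}$. This gives a). It also gives b), since a sum of two powers of $q$ is a power of $q$ only if $q=2$ and the summands are equal.
\end{proof}

Let $c(\gamma)$ be the number of cycles of $\gamma\in\AGL(V)$, and put $\delta(\gamma)=c(\bar\gamma)-c(\gamma)$. An affine map has either no fixed point or as many as its linear part. So if $\gamma$ has order $o$, orbit counting gives
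\begin{equation}\label{eq:delta}
\delta(\gamma)=\frac1o\sum_{i \bmod o,\ \Fix(\gamma^i)=\emptyset}|\Fix(\bar\gamma^i)|\ \ge0.
\end{equation}
We write $J_i$ for the unipotent Jordan block of size $i$.

\begin{lemma}\label{lem:RH}
Let $Q=q^s>2$. Let $w$ be a rational function with two poles, of orders $Q-1$ and $1$, such that $\Mon(w)\le\AGL_s(q)$. Suppose that some finite branch cycle $\gamma$ has no fixed point. Then $Q\in\{3,4,8,9,16\}$. For $Q\ge8$, the linear parts of the branch cycles generate $\GL_s(q)$. For $Q=16$, exactly two finite branch cycles have nontrivial linear parts, and these have orders $4$ and $2$.
\end{lemma}

\begin{proof}
The indices of the finite branch cycles add up to $Q$. The product of their linear parts is a Singer cycle, which has index $Q-2$. So the index sum of the linear parts is at least $Q-2$ and congruent to $Q$ modulo $2$. By \eqref{eq:delta} it is less than $Q$, and therefore equals $Q-2$. It follows that $\delta(\gamma)\le2$, and that
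\begin{equation}\label{eq:rest}
\text{the linear parts of the other finite branch cycles have index sum } c(\bar\gamma)-2 .
\end{equation}
These other linear parts are not all trivial, since $\bar\gamma$ has the eigenvalue $1$ and a Singer cycle does not.

Write $\gamma=\gamma_1\times\gamma_2$ as above. Then $\gamma_1$ has no fixed point, and $\delta(\gamma)=\sum_C\delta(\gamma_1^{|C|})$, where $C$ runs over the cycles of $\gamma_2$. Hence $\delta(\gamma)\ge\nu\,\delta(\gamma_1)$, where $\nu$ is the number of cycles of $\gamma_2$ of length prime to $q$. If $V_2\neq0$, then $\nu\ge2$, because the unipotent part of $\gamma_2$ fixes a nonzero vector.

Let $a$ be the number of Jordan blocks of $\bar\gamma_1$. By \eqref{eq:delta}, $\delta(\gamma_1)\ge(q-1)q^{a-1}$, with equality exactly when $\gamma_1^q$ has a fixed point. If $a=1$, the matrix of size $\dim V_1+1$ representing $\gamma_1$ is a single Jordan block. In that case every cycle of $\gamma_1$ has length equal to the order of this matrix, so equality means $\dim V_1\le q-1$.

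We conclude that $q\le3$. If $q=3$, then $V_2=0$, $a=1$ and $s\le2$. For $s=2$ the transvection $\bar\gamma$ and a Singer cycle generate $\GL_2(3)$.

Let $q=2$ and $s\ge4$. A nontrivial linear map has index at least $Q/4$. Suppose $V_2\ne0$. Then $\nu=2$ and $\dim V_1=1$. On $V_2\setminus\{0\}$, no cycle length is a power of $2$. So there is one cycle of odd length $\ge3$, and all others have length $\ge6$. Thus $c(\bar\gamma)-2\le 2+(Q-8)/6<Q/4$, contradicting \eqref{eq:rest}. Hence $V_2=0$.

If $a=1$, all cycles of $\gamma$ have length $\ge8$, and \eqref{eq:delta} gives $\delta(\gamma)\ge4$. So $a=2$, and $\gamma^2$ fixes some point $v$. The vector $\gamma v-v$ is fixed by $\bar\gamma$. It is not in the image of $\bar\gamma-1$, as $\gamma$ has no fixed point. Therefore $\bar\gamma=J_1\oplus J_{s-1}$.

The sum in \eqref{eq:rest} is at least $3Q/8$. This is clear if two of its terms are nonzero. If only one is, the corresponding map has no nonzero fixed vector in common with $\bar\gamma$, so it fixes at most $Q/4$ vectors. On the other hand, for $s\ge5$ the quotient $J_1\oplus J_4$ of $\bar\gamma$ has $12$ cycles on $32$ points, so $c(\bar\gamma)\le3Q/8$. This is a contradiction, and so $s=4$.

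Now $c(\bar\gamma)=8$. By \eqref{eq:rest} there is exactly one other nontrivial linear part. It has index $6$ and at most four fixed points, so it is an involution. The only maximal subgroups of $\GL_4(2)\cong A_8$ with elements of order $15$ are the groups $\mathrm{\Gamma L}_2(4)$. They contain no transvection, whereas $\bar\gamma^2$ is one. So the linear parts generate $\GL_4(2)$.

Finally let $Q=8$. A proper subgroup of $\GL_3(2)$ with a Singer cycle lies in $C_7\rtimes C_3$, whose nontrivial elements have index $4$ or $6$. Index sum $6$ would then force $\bar\gamma=1$ and $\delta(\gamma)=4$, which is impossible.
\end{proof}

The next lemma describes two kinds of block kernels. For indecomposable $h$, sharper results are in \cite[Section 2]{BKN2}; for b), see also \cite{KNR}. We write $L^{(\infty)}$ for the last term of the derived series of $L$.

\begin{lemma}\label{lem:kernels}
Let $H=h\circ p\in\kb[X]$, with $p$ indecomposable of degree $d$ and $\deg h=N$. Let $L$ be the kernel of $\Mon(H)\to\Mon(h)$.
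\begin{itemize}
\item[a)] Let $d=4$. Call two $4$-blocks equivalent if the surjections $L\to S_4\to S_3$ attached to them have the same kernel. The classes have a common size $r\in\{1,3\}$, and $L\cap V_4^N$ is a direct sum of $N/r$ pairwise nonisomorphic irreducible $L$-modules of order $4$. If $r=3$, then $p\sim X^4+X$, and $H$ has a right-factor of degree $3$.
\item[b)] Let $\Mon(p)$ be nonsolvable with socle $S$. Then $L^{(\infty)}\cong S^j$, where $N=jr$ and the $j$ factors have disjoint supports consisting of $r$ blocks each. Moreover $\gcd(r,d)=1$, and $H$ has a right-factor $R\sim X^r$.
\end{itemize}
\end{lemma}

\begin{proof}
On each $d$-block, $L$ induces a normal subgroup of $\Mon(p)$ containing a $d$-cycle.

a) This subgroup is $S_4$. The classes form a block system, which gives a right-factor $P\circ p$ with $\deg P=r$. Normalize so that $P$ is monic and $p=X^4+\alpha X^2+\beta X$. Here $\beta\ne0$, since $p$ is indecomposable. The cubic resolvent of $p(X)-u$ defines the field $\kb(v)$, where
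\[
u=\phi(v):=\tfrac14\bigl(\beta^2/v-(v+\alpha)^2\bigr).
\]
The stabilizer of a class acts by conjugation on the associated quotient $S_3$ of $L$. The resulting homomorphism to $\Aut(S_3)=S_3$ extends the action of a block stabilizer on the resolvent roots. So $\kb(v)$ is the compositum of $\kb(u)$ with a cubic extension $K$ of $\kb(P(u))$.

The inertia generator of this cubic extension at infinity is a transposition, since its $r$-th power is one. Thus $K$ has two infinite places, and $K=\kb(v^r)$. Expanding at $v=\infty$, we obtain
\[
P(\phi(v))^{1/r}=\phi(v)+\text{const}+O(v^{-2})\ \in\ v^2\,\kb[[v^{-r}]].
\]
The coefficient of $v^{-1}$ is nonzero, so $r\mid3$.

Let $r=3$, and let $\omega$ be a primitive cube root of unity. The coefficient of $v$ shows that $\alpha=0$. Then $\phi(\omega v)=\omega^2\phi(v)$, so $P=X^3+\text{const}$ and $P\circ p\in\kb[X^3]$. Since $p(\omega X)=\omega p(X)$, an element of $L$ that is trivial on one block is trivial on its whole class.

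In either case, $L\cap V_4^N$ embeds in a product of irreducible modules $V_4$, one for each class. They are pairwise nonisomorphic by the definition of the classes. A power of the full cycle projects nontrivially to each of them. So $L\cap V_4^N$ is the whole product.

b) The group $L^{(\infty)}$ is a subdirect power of $S$, hence a product of diagonal subgroups with disjoint supports. These supports form a block system. So there is a right-factor $P\circ p$, with $\deg P=r$, whose monodromy group has a normal subgroup $S$ with the $d$-blocks as orbits.

Let $\rho$ be an $rd$-cycle in this monodromy group. By Lemma \ref{lem:atlas}a), $\rho$ acts on $S$ as a power of $\rho^r$. Hence $\gcd(r,d)=1$, and $\rho^d$ centralizes $S$. An orbit of the centralizer of $S$ meets each $d$-block at most once, because distinct points of a $d$-block have distinct stabilizers in $S$. So these orbits are blocks of size $r$, and $P\circ p=p'\circ R$ with $\deg R=r$. By Ritt's second theorem \cite{ZM}, such an identity with coprime degrees implies $R\sim X^r$, $p\sim X^d$ or $p\sim T_d$. Only the first is possible here.
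\end{proof}

\subsection{Quartic and nonsolvable right-factors}
From now on we use the notation of Sections \ref{sec:mon} and \ref{sec:min}. By Lemma \ref{lem:basic}a), $f$ has an essentially unique indecomposable right-factor $f_0$. Put $N=n/\deg f_0$.

\begin{proposition}\label{prop:easy}
If $\deg f_0=4$, the type is $(4,2)$ or $(8,8)$. If $\Mon(f_0)$ is nonsolvable, the type is $(5,5)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:kernels} with $H=f$ and $p=f_0$. By Lemma \ref{lem:basic}a), $r=1$ in both cases.

Let $\deg f_0=4$, so that $V_4^N\le L$. If $N=1$, then $|\cY|>4$ forces $|O|=2$ and $|\cY|=6$. Let $N\ge2$. If $O$ meets the minimal blocks in sets of odd size, then $4^N\le|\cY|\le8N$, which gives the type $(8,8)$.

Otherwise $O$ meets them in pairs. Let $T=(L\cap A_4^N)/V_4^N$, the Sylow $3$-subgroup of $L/V_4^N$. If $|T|=3$, then the kernel of every surjection $L\to S_3$ is the largest normal $2$-subgroup of $L$, and all blocks are equivalent. So $|T|\ge9$. The stabilizer of $O$ in $L\cap A_4^N$ has order $2^N$. Hence $|\cY|\ge9\cdot2^N>8N$, a contradiction.

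Now let $\Mon(f_0)$ be nonsolvable, of degree $d$ and with socle $S$, so that $S^N\le L$. Let $\Delta$ be a minimal block, and $\mu$ the index of the stabilizer of $O\cap\Delta$ in $S$. By Lemma \ref{lem:atlas}b), $\mu\ge d$. Since $\mu^N\le|\cY|\le2dN$, we get $N=1$. Thus $\mu$ divides $|\cY|=d+b$.

In case i) of that lemma, $O$ would have only $d$ translates under $A$. In case ii), divisibility excludes $d=6$ and $d=8$. For $d=10$, the group $\PGaL_2(9)$ fuses the two classes of subgroups of index $15$ in $A_6$, so $|\cY|\ge30$, which is too large. This leaves $d=b=5$.
\end{proof}

\subsection{The period of the kernel}
We may now assume that $f_0$ has prime degree $q$ and solvable monodromy. Put $z=z_q$, and let $B$ be the group of elements of $G$ that act on each minimal block as a power of $z$. It is normal in $A$. Recording the exponents identifies $B$ with a cyclic code in $\FF_q^N$. Here $z$ is the word $(1,\dots,1)$, the group $A$ acts by monomial matrices, and $\sigma$ acts by the cyclic shift.

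Let $\ell$ be the \emph{period} of $B$, that is, the order of $\sigma$ as an automorphism of $B$. Then $\dim B\le\ell$, and $\ell=1$ exactly when $B=\gen z$. All coordinate functionals take the value $1$ at $z$. So two of them are proportional on $B$ if and only if they are equal, that is, if and only if their positions are congruent modulo $\ell$. Proportionality is preserved by $A$. Consequently:
\begin{equation}\label{eq:F}
\text{$f$ has a right-factor $F$ of degree $n/\ell$, and $B$ acts on each block of $F$ as $\gen z$.}
\end{equation}

\begin{lemma}\label{lem:code}
The group $B$ acts freely on $\cY$. If $\ell>1$, then $\sigma$ is a full cycle on $\cY/B$, its length $e$ divides $2\deg F/q$, and one of the following holds.
\begin{itemize}
\item[(U)] $q=2$, and either $\ell=2$, or $\ell=4$ and $16\nmid n$.
\item[(S)] $B=B_1\oplus B_2$ as a $\sigma$-module, where $z\in B_1$ and $\sigma$ is a Singer cycle on $B_2$, with $Q:=|B_2|>2$. Either $|B_1|=q$, or $|B_1|=4$ and $e$ is odd. Moreover,
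\[
b=e|B_1|,\qquad n=b(Q-1),\qquad \ell=(Q-1)|B_1|/q,\qquad \deg F=eq .
\]
\end{itemize}
\end{lemma}

\begin{proof}
A nontrivial element of $B$ is transitive on some minimal block. By Lemma \ref{lem:basic}a), it stabilizes no translate of $O$.

Let $\ell>1$, so that $B$ is not cyclic. The $B$-orbits give a decomposition $g=g_1\circ w$ with $B\le\Mon(w)$. As $w$ is not a power map, $g_1$ has only one pole. So $\sigma$ is a full cycle on $\cY/B$. The element $\tau=\sigma^e$ acts on a $B$-orbit as an affine map with two cycles, and its linear part is conjugation by $\sigma^e$. Apply Lemma \ref{lem:cycles}b), writing $B=B_1\oplus B_2$ for the decomposition attached to $\tau$.

Suppose $B_2=0$. Then $q=2$, $|B|\le16$ and $n=b=e|B|/2$. If $|B|=4$, then $\ell=2$, since $\sigma$ fixes $z$. If $|B|=8$, then $\tau$ has cycles of length $4$, so $\bar\tau$ has even order. Thus $\ell\ge3$ is an even element order in $\GL_3(2)$, which gives $\ell=4$ and $4\nmid e$. If $|B|=16$, then $\bar\tau$ has order $4$. Since $\GL_4(2)$ has no element whose order is a proper multiple of $4$, we get $\ell=4$, and $e$ is odd. So (U) holds. In each case $2\ell$ divides $|B|$, so $e$ divides $n/\ell=\deg F$.

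Suppose $B_2\ne0$. The cycle lengths of $\tau$ give the formulas for $b$ and $n$. Since $\sigma$ commutes with $\tau$, it preserves $B_1$ and $B_2$, and it is a Singer cycle on $B_2$. By Lemma \ref{lem:cycles}a), either $B_1=\gen z$, or $|B_1|=4$ and $\sigma^e$ has order $2$ on $B_1$. In the latter case $\sigma$ has order $2$ on $B_1$, and $e$ is odd. The formulas for $\ell$ and $\deg F$ follow.
\end{proof}

We first dispose of small degrees. If $n=q$, then the maximal intransitive subgroup $U$ of $A\le\AGL_1(q)$ is a point stabilizer, contradicting $|\cY|>n$. If $n\in\{4,8\}$, then $b=n$, because $z=\sigma^{n/2}$ acts freely on $\cY$. For $n=4$ we have $|A|\le8$, so this forces $U=1$, which is not transitive on the minimal blocks. For $n=8$ we obtain the type $(8,8)$. \emph{So we assume from now on that $n\notin\{q,4,8\}$.}

\begin{lemma}\label{lem:rank}
Let $B\le M\trianglelefteq G$, where $M/B$ is an elementary abelian $q$-group and all elements of order $q$ in $M$ lie in $B$. Then $|M/B|\le q$ if $q$ is odd, and $|M/B|\le4$ if $q=2$.
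\end{lemma}

\begin{proof}
If $\ell=1$, then $M$ has a unique subgroup of order $q$, so it is cyclic or generalized quaternion. Let $\ell>1$. The hypothesis implies that $M$ acts freely on $\cY$, so $M/B$ acts freely on $\cY/B$. A suitable power of $\sigma$ acts on an orbit of $M/B$ as an affine full cycle. Apply Lemma \ref{lem:cycles}a).
\end{proof}

\subsection{The diagonal right-factor}
Put $m=4$ if $F$ has a right-factor of degree $4$ (which forces $q=2$), and $m=q$ otherwise. The group $C=B\gen{z_m}$ is normal in $G$. Indeed, for $m=4$ every conjugate of $z_4$ interchanges the two minimal blocks in each $4$-block, and so lies in $z_4B$. By \eqref{eq:F}, $C$ acts on each block of $F$ as $\gen{z_m}$.

\emph{Throughout this subsection we assume $\deg F>m$.} By Lemma \ref{lem:basic}d), we may write $f=H(X^m)$, and $z_m$ is central in $G$. Let $D\le C_m^{n/m}$ be the kernel of $G\to\Mon(H)$. Its elements of order dividing $q$ form $B$. Hence $D$, and with it $C$, acts freely on $\cY$.

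Let $p(X^m)$ be any right-factor of $F$ with $p$ indecomposable, and put $d=\deg p$. We denote a $dm$-block by $\Delta$, and call the $m$-blocks inside it its \emph{parts}. Let $L$ be the kernel of the action of $G$ on the set of $dm$-blocks. Lemma \ref{lem:kernels} applies to $L/D$.

By \eqref{eq:F}, $L$ centralizes $B$. It also centralizes $D/B$, which embeds in $B$ by the $q$-th power map. Hence
\begin{equation}\label{eq:cent}
L \text{ induces an abelian $q$-group of automorphisms on } D.
\end{equation}

\begin{proposition}\label{prop:solv}
The group $\Mon(p)$ is nonsolvable.
\end{proposition}

\begin{proof}
Suppose it is solvable. Let $M$ consist of the elements of $L$ that act on the parts of every $\Delta$ through the socle of $\Mon(p)$. Then $M\trianglelefteq A$, and $M/D$ is a nontrivial elementary abelian group. By the choice of $m$ we have $(d,m)\ne(2,2)$. Four cases remain.

\emph{Case 1: $q\nmid d$.} By \eqref{eq:cent} and the Schur--Zassenhaus theorem, $M=D\times M_0$ with $M_0\neq1$ of order prime to $q$. Then $M_0$ is normal in $G$, but its orbits cannot be unions of minimal blocks. This is a contradiction.

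\emph{Case 2: $d=q$ is odd.} Here $D=B$, and $M^\Delta/\gen z$ is a quotient of $M/B$, hence abelian. So $z_{q^2}$ generates a regular normal subgroup of $M^\Delta$, and $M^\Delta$ is a $q$-group of affine maps of $\ZZ/q^2$. Every such map that moves a part is a $q^2$-cycle. Thus Lemma \ref{lem:rank} applies and gives $M=B\gen{z_{q^2}}$. Then $M^\Delta$ is cyclic and regular, contrary to Lemma \ref{lem:basic}c).

\emph{Case 3: $d=2$ and $m=4$.} Let $J$ be the group of elements of $D$ that act on the two parts of every $\Delta$ as mutually inverse powers of $z_4$. A $G$-conjugate of $z_8$ has the form $z_8x$ with $x\in D$. Its square is the central element $z_4$, and this means that $x\in J$.

By Lemma \ref{lem:rank}, the group of squares $D^2\cong D/B$ has order at most $4$, and it contains $z$. As $z$ is the only nonzero word fixed by $\sigma$, every nontrivial $\sigma$-invariant subgroup of $D^2$ contains $z$. So if $J^2\neq1$, there is $x\in J$ with $x^2=z$. Then $xz_4\in B$ acts as $z$ on one part of $\Delta$ and trivially on the other, contrary to \eqref{eq:F}.

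Hence $J\le B$. It follows that $B\gen{z_8}$ is normal in $G$. It is then normal in $A$, as $A$-conjugates of $\gen\sigma$ are $G$-conjugate. It acts on $\Delta$ as $\gen{z_8}$, contrary to Lemma \ref{lem:basic}c).

\emph{Case 4: $d=4$ and $q=2$.} The elements of odd order in $L$ centralize $D$ by \eqref{eq:cent}, and they generate a group that is transitive on the parts of $\Delta$. So $D^\Delta=\gen{z_m}=:Z$, and $M^\Delta/Z$ is a quotient of $M/D$. By Lemma \ref{lem:kernels}a), it is a sum of pairwise nonisomorphic irreducible $L$-modules of order $4$. But $L$ acts on it through $L^\Delta$, which has a normal $2$-subgroup with quotient $S_3$ and therefore has only one such module. Hence $M^\Delta/Z\cong V_4$, and $M^\Delta$ is regular.

The three nontrivial cosets of $Z$ in $M^\Delta$ are conjugate under $L$, and one contains $z_{2m}$. So the square of every element outside $Z$ generates $Z$. Take $x,x'$ in different nontrivial cosets. Then $(xx')^2=x^2x'^2[x',x]$, and the commutator has order at most $2$. For $m=4$ this product does not generate $Z$. Thus $m=2$, and $M^\Delta$ is the quaternion group $Q_8$.

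Now Lemma \ref{lem:rank} gives $|M/B|\le4$. Since $n\neq8$, Lemma \ref{lem:kernels}a) yields $p\sim X^4+X$. This polynomial has three distinct critical values; choose one different from $p(0)$. The corresponding branch cycle of $p(X^2)$ is an involution with four fixed points that transposes two parts. So it acts on the regular normal subgroup $Q_8$ as an automorphism of order $2$ which centralizes a subgroup of order $4$ and is nontrivial on $Q_8/Z$. But an automorphism of $Q_8$ with the last two properties has order $4$.
\end{proof}

\begin{proposition}\label{prop:nonsolv}
We have $f=p(X^q)$. The type is $(15,3)$, $(14,2)$, $(20,4)$ or $(22,2)$, with $\Mon(p)=A_5$, $\GL_3(2)$, $\PGaL_2(9)$ or $M_{11}$ respectively.
\end{proposition}

\begin{proof}
Let $S$, $j$ and $r$ be as in Lemma \ref{lem:kernels}b), so that $n=jrdm$.

\emph{Step 1: the size of $\cY/C$.} The polynomial $f$ has a right-factor $R(X^m)$ with $R\sim X^r$. Proposition \ref{prop:solv} holds for every choice of $p$, so $r$ is coprime to $\deg F/m$. From $jrd=\ell\deg F/m$ we conclude that $r\mid\ell$ and that $\deg F/m$ divides $jd$. If $\ell>1$, then $|\cY/C|=eq/m$ divides $2jd$ by Lemma \ref{lem:code}. If $\ell=1$, then $r=1$ and $|\cY/C|=(n+b)/m$. Thus
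\begin{equation}\label{eq:size}
|\cY/C| \text{ divides } 2jd,\qquad\text{or}\qquad \ell=r=1,\quad b<n,\quad |\cY/C|\le\tfrac32jd .
\end{equation}

\emph{Step 2: a subgroup of small index.} By \eqref{eq:cent}, $E=L^{(\infty)}$ centralizes $D$. So $E$ is a central product of $j$ quasisimple groups. They have disjoint supports, since a perfect group that stabilizes all parts of $\Delta$ acts trivially on $\Delta$. The kernel $Z$ of $E^\Delta\to S$ lies in $C_m^d$ and commutes with a group that is transitive on the parts. So $Z\le\gen{z_m}$.

Let $S_1\le S$ be the stabilizer of the collection $\{z_m^i(O\cap\Delta)\mid i\in\ZZ\}$, and put $\mu=[S:S_1]$. If $\mu=1$, the perfect group $E^\Delta$ acts on this collection commuting with $z_m$, hence trivially. Then $O\cap\Delta$ is a union of $E$-orbits, and so of minimal blocks, which is impossible. Thus $\mu>1$.

Since $U$ is transitive on the $m$-blocks, $\mu$ does not depend on $\Delta$, and $S_1$ is normalized by a group that is transitive on the parts. So the orbits of $S_1$ on the parts have equal length. Choose one $\Delta$ in the support of each factor of $E$. Intersecting with these blocks maps the $E$-orbit of $O$ in $\cY/C$ onto a transitive $E$-set of size $\mu^j$. As $E$ is normal in $G$, we obtain
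\begin{equation}\label{eq:div}
\mu^j \text{ divides } |\cY/C| .
\end{equation}
By \eqref{eq:size}, $\mu^j\le2jd$, so $\mu\le2d$ and Lemma \ref{lem:atlas}b) applies.

\emph{Step 3: a character.} The stabilizer in $E^\Delta$ of a part acts on that part through a homomorphism $\lambda$ to $C_m$. It is nontrivial, since $E$-orbits are unions of minimal blocks. So if $Z=1$, a point stabilizer of $S$ has a quotient of order $q$. If $Z\ne1$, then $q$ divides the order of the Schur multiplier of $S$. In that case also $q\mid d$, because the homomorphism $C_m\wr S_d\to C_m$ that multiplies the components is trivial on $E^\Delta$.

This excludes $(S,d)=(\PSL_2(11),11)$ and $(A_8,15)$, where point stabilizers are perfect and the multiplier has order $2$. For $(S,d)=(A_6,6)$ it leaves $E^\Delta=2.A_6$ or $3.A_6$. In $2.A_6$ the stabilizer of a part is the perfect group $\SL_2(5)$, contradicting $\lambda\neq1$. The center of $3.A_6$ is inverted by the odd permutations of $S_6$ \cite{Atlas}, whereas $z_{dm}$ induces a $6$-cycle and centralizes $Z$. We are left with
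\[
(d,\mu)\in\{(5,6),(6,5),(6,10),(7,8),(8,7),(8,14),(8,15),(10,6),(11,12)\},
\]
and with $S=M_{11}$ if $d=11$.

\emph{Step 4: counting.} In each of these cases $\mu\nmid2d$ and $\mu^2>3d$. The first property gives $\mu^j\nmid2jd$, since no prime divides $j$ more than $j-1$ times. So the second alternative of \eqref{eq:size} holds. The second property and \eqref{eq:div} then give $j=1$. Hence $f=p(X^m)$, and $\mu$ divides $d+b/m$, where $b/m$ is a proper divisor of $d$. The only solutions are
\[
(d,b/m)\in\{(5,1),(7,1),(10,2),(11,1)\}.
\]
The point stabilizers of $S$ are $A_4$, $S_4$, $C_3^2\rtimes C_4$ and $M_{10}$. By Step 3, $q=3$ for $d=5$, and $q=2$ in the other cases. For $d=5$, the character $\lambda$ of $A_4$ extends to the stabilizer of a part in $G$, and so is invariant under that stabilizer. This excludes $\Mon(p)=S_5$.

\emph{Step 5: $m\ne4$.} Suppose $m=4$. As $B=\gen z$, we have $D=\gen{z_4}$. The $D$-orbits give $g=g_1\circ w$, where $g_1$ has two poles and $w$ is unramified away from the poles of $g$. The group $\Mon(p)=G/D$ acts on the fiber $\cY/D$ of $g_1$ with $S$-orbits of length $\mu$. So this action is that of $\GL_3(2)$ on $8$ points, of $M_{11}$ on $12$ points, or of $\Aut(A_6)$ on the union of the two $6$-point actions of $S_6$. In each of them, every nontrivial element has index at least $4$.

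By Lemma \ref{lem:basic}e), the branch cycle of $g_1$ at $f(0)$ has index at least $\frac34\deg g_1$. The other finite branch cycles therefore have index sum at most $3$, and so are trivial. But then $\Mon(g_1)$ is cyclic, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}
It remains to treat $\deg F=m\in\{q,4\}$. We have $n=\ell m\notin\{q,4,8\}$, which excludes both $\ell=1$ and case (U) of Lemma \ref{lem:code}. So (S) holds, with $e=m/q$. Thus
\[
n=b(Q-1),\qquad\text{where } b=q, \text{ or } q=2 \text{ and } b=4 .
\]
If $Q=3$, we obtain the type $(6,3)$ with the stated shape. Assume $Q>3$.

The $\ell$ distinct coordinate functionals on $B$ take the value $1$ at $z$ and are nonzero on $B_2$. By the formula for $\ell$, they are \emph{all} the linear forms with these two properties. We draw two conclusions.

First, $z$ is central in $G$, and $f\in k[X^q]$ after a translation. This is clear for $q=2$. For odd $q$, the group $\Mon(f_0)$ is cyclic or dihedral, so all entries of a $G$-conjugate of $z$ are $\pm1$. As $Q>3$, a word outside $\gen z$ has at least three different entries. So $\gen z\trianglelefteq G$, and Lemma \ref{lem:basic}d) applies to $f$ itself. In particular, $G$ acts on $B$ by permuting coordinates.

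Second, $B_2$ is normal in $G$. Indeed, the proportion of zero entries is $(Q/q-1)/(Q-1)$ in a nonzero word of $B_2$, while it is $(Q/q)/(Q-1)$ or $1/2$ in any other nonconstant word. Group the coordinates according to their restrictions to $B_2$. This gives a left-factor $h$ of $f$ of degree $Q-1$, such that $\Mon(h)$ is the image of $G$ in $\GL(B_2)$, acting on nonzero linear forms. The complementary right-factor is $X^q$ if $b=q$, and a composition of two quadratics if $b=4$.

By Lemma \ref{lem:cycles}b), $\sigma$ is transitive on $\cY/B_2$. So the orbits of $\gen z\times B_2$ give a decomposition $g=P\circ w$ over $\kb$, in which $P$ is a polynomial of degree $b/q$. The function $w$ has poles of orders $q(Q-1)$ and $q$, and
\[
\Mon(w)\le C_q\times\AGL(B_2),\quad\text{acting on }\gen z\times B_2 .
\]
The first projection gives a cyclic left-factor of $w$ of degree $q$. It has a finite branch point $w_0$, and all multiplicities in $w^{-1}(w_0)$ are divisible by $q$. The second projection gives $w=w_1(X^q)$ in suitable coordinates, where $w_1$ has poles of orders $Q-1$ and $1$ at $\infty$ and $0$. The branch cycle of $w_1$ at $w_0$ therefore has no fixed point.

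By Lemma \ref{lem:RH}, $Q\in\{4,8,9,16\}$, and $\Mon(h)=\GL(B_2)$ for $Q\ge8$. This leaves the types $(6,2)$, $(14,2)$, $(30,2)$, $(24,3)$, $(12,4)$, $(28,4)$, with the shapes in Table \ref{tab}, and the type $(60,4)$.

For the last type, $P$ is quadratic. The Galois cover defined by the linear parts of $\Mon(w_1)$ is the pullback along $P$ of the Galois closure of $h$. So its ramification indices are invariant under the involution that interchanges the points in the fibers of $P$. By Lemma \ref{lem:RH}, this cover has exactly two finite branch points, with ramification indices $4$ and $2$. The involution would have to fix both, but it has only one finite fixed point. So $(60,4)$ does not occur, and the first assertion of Theorem \ref{thm:main} is proved. \qed

\section{Explicit constructions}\label{sec:ex}

We now realize the thirteen types over $\Qb$. Such a pair is also minimally reducible over every number field over which it is defined and reducible.

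For the type $(4,2)$, take $f=X^4+X$ and $g=(X^{-2}-X^4)/4$; the roots of $g(Y)-t$ are the sums of two roots of $f(X)-t$. For the type $(5,5)$ see \cite{DF}, and for $(8,8)$ see \cite{M13} and \cite[Section 7.3]{K}. These examples have geometric and arithmetic monodromy group $S_5$ and $S_4\wr C_2$ respectively, so they remain minimal over $\Qb$.

For the other types we use Riemann's existence theorem and three standard facts.
\begin{itemize}
\item In a Galois extension of $\Qb(t)$, a subfield has genus $0$ if each constituent of its permutation character occurs in that of some subfield of genus $0$. Indeed, twice its genus is the inner product of its permutation character with the character of $H^1$ of the Galois cover.
\item A pair is reducible if and only if the two permutation characters have a nontrivial common constituent.
\item A reducible pair $(f,g)$ has a minimally reducible pair $(f_1,g_1)$ of left-factors. Let $g$ have poles of orders $n$ and $b\mid n$. Then either $g_1$ has poles of orders $n/i$ and $b/i$ for some $i$, or $g_1$ has one pole. In the latter case $\deg f_1=\deg g_1$ divides $b$, because $f_1$ and $g_1$ have the same Galois closure \cite[Proposition 2]{F73}.
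\end{itemize}

\subsection{Examples with $b$ prime}\label{sec:prime}

\begin{lemma}\label{lem:twist}
Let $q$ be a prime and $N\ge2$. Let $w_1$ be a Laurent polynomial with poles of orders $N$ at $\infty$ and $1$ at $0$, such that all multiplicities in $w_1^{-1}(1)$ are divisible by $q$. Write $1+\theta$ for the permutation character of $\Gamma=\Mon(w_1)$. Suppose that $\theta$ is induced from a linear character $\lambda$, with $\lambda^q=1$, of a subgroup whose fixed field is $\Qb(u)$, where $t=h(u)$ for a polynomial $h$. Then, for some $c\in\Qb$, the pair
\[
(f,g)=\bigl(h(X^q+c),\,w_1(X^q)\bigr)
\]
is minimally reducible, of type $(qN,q)$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is $2$-transitive, so $\theta$ is irreducible. Since $q\mid N+1$, the ramification index $N$ at infinity is prime to $q$. So adjoining $(t-1)^{1/q}$ to the splitting field of $w_1(X)-t$ gives a Galois extension with group $\Gamma\times C_q$. Let $\chi$ be a faithful character of $C_q$. As $w_1(v)-1$ is $v^{-1}$ times a $q$-th power, $g$ has permutation character $(1+\theta)\sum_{i=0}^{q-1}\chi^i$.

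Let $K/\Qb(u)$ be the cyclic extension defined by $\lambda\chi$. Since $\theta$ is rational, it is induced from each $\lambda^i$ with $0<i<q$. So the permutation character of $K$ is that of $h$ plus $\sum_{i=1}^{q-1}\theta\chi^i$, and $K$ has genus $0$. At $u=\infty$ the character $\lambda$ is unramified and $\chi$ is ramified. Hence $K=\Qb(x)$ with $u=x^q+c$, and $(f,g)$ is reducible.

Let $(f_1,g_1)$ be a minimally reducible pair of left-factors. If $g_1$ has two poles, its type is $(qN,q)$, since $b=1$ does not appear in Table \ref{tab}. Then we are done. Otherwise $\deg f_1=q$. The central subgroup $C_q=\gen{\sigma^N}$ is transitive on the fiber of $f_1$, so $f_1$ is cyclic. Then the permutation character of $f$ contains a linear character that is nontrivial on $C_q$. This is false, as $\theta(1)=N>1$.
\end{proof}

\emph{Affine groups.} Take a tuple in $\GL_s(q)$ whose product is a Singer cycle and whose indices on $\FF_q^s$ add up to $Q-2$, where $Q=q^s$. Suppose that its first entry is the linear part of an affine map $\gamma$ without fixed points and with $\delta(\gamma)=2$. All cycle lengths of $\gamma$ are divisible by $q$.

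Replace the first entry by $\gamma$. The new tuple generates a transitive group, its product has cycle lengths $Q-1$ and $1$, and its index sum is $Q$. So it is the tuple of finite branch cycles of a Laurent polynomial $w_1$, and we place $\gamma$ over $1$. The nontrivial additive characters of $\FF_q^s$ span lines that are permuted transitively by $\Gamma$. This exhibits $\theta$ as an induced character as in Lemma \ref{lem:twist}. Here $h$ is the polynomial given by the original tuple acting on nonzero linear forms, where the cycle types are the same as on nonzero vectors. Suitable tuples are the following.
\begin{itemize}
\item $Q=3,4$: the identity and a Singer cycle, with $\gamma$ a translation. This gives $(6,3)$ and $(6,2)$.
\item $Q=9$: the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, of indices $4$ and $3$, with $\gamma(x,y)=(x+y,y+1)$. This gives $(24,3)$.
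\item $Q=8$: let $\beta$ and $\alpha\beta$ be the companion matrices of $(X+1)^3$ and $X^3+X+1$. Then $\alpha$ is a transvection. Take the three transvections $(\alpha,\beta\alpha\beta^{-1},\beta^2)$, whose product is $(\alpha\beta)^2$. This gives $(14,2)$.
\item $Q=16$: in $A_8\cong\GL_4(2)$, take $(1234)(5678)$ and $(15)(27)$, whose product has order $15$. They have Jordan forms $J_1\oplus J_3$ and $J_2\oplus J_2$, of indices $8$ and $6$. This gives $(30,2)$.
\end{itemize}
In the last two cases the first entry is $J_1\oplus J_{s-1}$, and $\gamma$ is its product with the translation along the summand $J_1$.

\emph{The group $A_5$.} Take branch cycles of orders $3,2,5$ over $1,0,\infty$. On six points they have cycle types $(3^2)$, $(2^2,1^2)$, $(5,1)$, and define $w_1$. On five points they define a polynomial $h$. The character $\theta$ of degree $5$ is induced from a character of order $3$ of $A_4$. This gives $(15,3)$.

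\emph{The group $M_{11}$.} By \cite{M95}, there is a polynomial $h$ of degree $11$ with group $M_{11}$ and branch cycles of orders $4,2,11$, which we place over $1,0,\infty$. On twelve points they have cycle types $(4^2,2^2)$, $(2^4,1^4)$, $(11,1)$. The indices add up to $22$, so this action defines $w_1$. The unique irreducible character of degree $11$ is induced from the quadratic character of $M_{10}$. This gives $(22,2)$.

\subsection{Examples of types $(12,4)$ and $(28,4)$}
For $N=3$ let $h=X^3$. For $N=7$ let $h$ have the finite branch cycles $\alpha$ and $\beta$ from above, over $1$ and $0$; their cycle types are $(2^2,1^3)$ and $(4,2,1)$. In both cases $h-1$ has three simple zeros, and we may write $h=Xa(X)^2$.

Put $h^*=Xa(X^2)$, so that $h^*(X)^2=h(X^2)$. The cover $h^*$ is the pullback of $h$ along $X^2$, and its branch cycles form the tuple used in Section \ref{sec:prime} for $Q=N+1$. So there is a minimally reducible pair $(h^*(X^2+c),w)$ with $w=w_1(X^2)$, where $w-1$ is a square.

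If two squares $\eta^2,\eta'^2$ of Laurent polynomials differ by a nonzero constant, then $\eta\pm\eta'$ are monomials of opposite degrees. Hence a Laurent polynomial with poles of different orders differs from a square by at most one constant. With Lemma \ref{lem:basic}e), this gives $h^*(c)=1$, and so $h(c^2)=1$. Put
\[
f=h\bigl(c^2-\tfrac14(X^2+2c)^2\bigr),\qquad g=w^2 .
\]
Let $x_1$ be a root of $h^*(X^2+c)-w(y)$; it has degree less than $2N$ over $\Qb(y)$. Let $x_2^2=-2c-x_1^2$ and $x=x_1+x_2$. Then $c^2-\frac14(x^2+2c)^2=(x_1^2+c)^2$, so $f(x)=g(y)$. Since $x$ has degree less than $4N$ over $\Qb(y)$, the pair $(f,g)$ is reducible.

Suppose it is not minimal, and let $(f_1,g_1)$ be a minimally reducible pair of left-factors. If $g_1$ has two poles, the type is $(2N,2)$, and we may take $f_1=h(c^2-X^2)$ and $g_1=w_1^2$. By Lemma \ref{lem:basic}e), $g_1-1$ is a square. So is $g_1$, which we have just seen to be impossible.

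If $g_1$ has one pole, then $\deg f_1\in\{2,4\}$, so $h(c^2-X^2)$ has a quadratic left-factor. Write $h(c^2-X^2)=t_1+\eta(X)^2$. The polynomial $\eta$ has odd degree and its square is even, so $\eta$ is odd. Hence $t_1=h(c^2)=1$, and $h-1$ has only one zero of odd multiplicity. This is again a contradiction.

\subsection{An example of type $(20,4)$}
By \cite{M95}, there is a polynomial $h$ of degree $10$ with group $\PGaL_2(9)=\Aut(A_6)$. It has two finite branch cycles. One is an element of $M_{10}\setminus A_6$ of cycle type $(4^2,1^2)$, which we place over $0$. The other is an involution in $S_6\setminus A_6$, which we place over $1$. Normalize the simple zeros of $h$ to be $\pm2$, and let $\Omega_h$ be the splitting field of $h(X)-t$.

The fixed field of $S_6$ is $\Qb(s)$ with $s^2=t$. For a suitable sign of $s$, the branch cycles over $s=0,1,-1,\infty$ have cycle types $(2^2,1^2)$, $(2^3)$, $(2,1^4)$, $(5,1)$ on six points. They define a Laurent polynomial $s=w_1(v)$ with poles of orders $5$ and $1$. Put $g=w_1(X^2)^2$. A root of $g(Y)-t$ generates $\Qb(v,\sqrt{s-1})$.

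The sign character of $S_6$ corresponds to $\sqrt{s^2-1}$. So $\Omega_h(\sqrt{s-1})$ is Galois over $\Qb(t)$, and its group $G$ contains $S_6\times C_2$ with index $2$. Let $\chi$ be the character of $\sqrt{s-1}$, and label the characters of $S_6$ by partitions. An element outside $S_6\times C_2$ conjugates $\chi$ to $\chi\cdot\mathrm{sgn}$ and $[5,1]$ to $[2,2,2]$. Hence $[5,1]\chi$ and $[3,3]\chi$ induce the same irreducible character $\theta$ of $G$. It occurs in the permutation character of $g$.

Let $h(u)=t$. The stabilizer of $u$ in $S_6$ is $S_3\wr C_2$, and its character $\varepsilon$ with kernel $S_3\times S_3$ induces $[5,1]+[3,3]$. The field $\Qb(u,s)=\Qb(u,\sqrt{u^2-4})$ has genus $0$. Let $K$ be its quadratic extension defined by $\varepsilon\chi$. The permutation character of $K$ is that of $\Qb(u,s)$ plus $2\theta$, so $K$ also has genus $0$.

At both infinite places of $\Qb(u,s)$, the character $\varepsilon$ is unramified and $\chi$ is ramified. Therefore $K=\Qb(\xi)$ with $u=\xi^2+\xi^{-2}$. The element $x=\xi+\xi^{-1}$ is a root of $f(X)-t$, where
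\[
f=h(X^2-2).
\]
Comparing ramification at infinity shows that $x\notin\Omega_h$. So the permutation character of $f$ has a constituent that is nontrivial on $C_2$, and this can only be $\theta$. Thus $(f,g)$ is reducible.

Since $h$ is indecomposable, $f$ has no left-factor of degree $2$ or $4$. The types $(10,2)$ and $(5,1)$ do not appear in Table \ref{tab}. So $(f,g)$ is minimally reducible, of type $(20,4)$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
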